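\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cb}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\heta}{\widehat{\eta}}

\begin{document}

\title{\bf Minimax classification by sparse logistic regression\\ with arbitrary design and unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sparse logistic regression with $n$ observations and $d$ features, of which $d_0$ are active. The known risk bounds for a general design either deteriorate as the class probabilities approach zero or one, or contain an extra logarithm of $n$. We show that neither loss is necessary. We construct an estimator of the class probabilities whose squared Hellinger risk is at most $Cd_0\ln(de/d_0)/n$, with an absolute constant $C$, for every fixed or random design and for coefficients of any size. It adapts to $d_0$ and is robust to misspecification. Under a margin $h$, the excess risk of the plug-in classifier is at most $Cd_0\ln(de/d_0)/(nh)$. This is the minimax order, and in general it is unattainable if one only assumes that the Bayes classifier is linear. The proof rests on a logarithm-free bound for the local Rademacher complexity of a truncated linear space. The fixed design result extends to multinomial regression and to all generalized linear models with a canonical link.
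\end{abstract}

\section{Introduction}\label{sec:intr}

In binary classification one predicts a label $Y|\bx\sim Bin(1,p(\bx))$ from a vector of features $\bx\in\R^d$. The smallest misclassification error $R(\eta)=P(Y\ne\eta(\bx))$ belongs to the Bayes rule $\eta^*(\bx)=I\{p(\bx)\ge1/2\}$, and a rule $\heta$ built from $n$ observations is judged by its excess risk $\cE(\heta,\eta^*)=ER(\heta)-R(\eta^*)$. See Boucheron, Bousquet and Lugosi (2005) for background. In sparse logistic regression the logit of $p(\bx)$ is $\beta^t\bx$, where $\beta$ has at most $d_0$ nonzero entries. The complexity of this model is measured by $V=d_0\ln(de/d_0)$, the order of the VC-dimension of $d_0$-sparse linear classifiers.

Abramovich and Grinshtein (2019) proved that the penalized maximum likelihood classifier has excess risk of order $\sqrt{V/n}$, and of order $V/(nh)$ if $|p(\bx)-1/2|\ge h$. They also gave lower bounds of these orders. Their upper bounds rely on their Assumption (A), which requires $\delta<p(\bx)<1-\delta$. The penalty depends on $\delta$. For fixed design their main bound multiplies $V$ by $1/(\delta(1-\delta))$, which is exponential in $\max_i|\beta^t\bx_i|$, so that a single easily classified point can make it void. For random design they assume $\|\bX\|_2\le1$, and the multiplier is $\ln(1/(\delta\lambda_{\min}))$, where $\lambda_{\min}\le1/d$ is the least eigenvalue of $E\bX\bX^t$. Abramovich, Grinshtein and Levy (2021) treat several classes, again with penalized likelihood and with constants depending on $\delta$. Sharp results for large coefficients are available for Gaussian and similarly regular designs (Chardon, Lerasle and Mourtada, 2024; Chen and Mazumdar, 2026).

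Two lines of work avoid conditions on both the design and the coefficients. The first is empirical risk minimization (ERM). It attains $\sqrt{V/n}$, but under a margin $h$ its bound is $\frac{V}{nh}(1+\ln\frac{nh^2}{V})$. If one only knows that $\eta^*$ is linear, and $h$ stays away from $1/2$, no classifier avoids this logarithm (Massart and N\'ed\'elec, 2006, for $d_0=d$). Under Tsybakov's condition with a finite exponent $\alpha$, Hanneke, Wang and Xu (2026) recently replaced the logarithm by a factor $1+\alpha$, and showed that this factor is needed for some VC classes.

The second line is $\rho$-estimation (Baraud, Birg\'e and Sart, 2017; Baraud and Birg\'e, 2018). For regression in one-parameter exponential families, Baraud and Chen (2020, Theorem 1) bound the squared Hellinger risk by $C\frac Vn(1+\ln_+\frac nV)$, and Chen (2022) adds model selection. The same logarithm appears in the likelihood itself. For $n\ge d\ge3$, the worst-case log-likelihood ratio statistic in logistic regression has the exact order $d\ln(en/d)$ (Chardon, Pathak and Zhivotovskiy, 2026).

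The goal of this paper is to remove the assumptions and the logarithm at the same time. We obtain the squared Hellinger risk $CV/n$ and the excess risk
$$
C\min\left(\sqrt{\frac Vn},\ \frac V{nh}\right)
$$
with an absolute constant, for all designs and all $d_0$-sparse $\beta$, without knowledge of $d_0$ or $h$. To our knowledge, the bounds $CV/n$ and $CV/(nh)$ are new even for $d_0=d$. The results are statistical. As with complexity-penalized likelihood, we do not have a polynomial-time algorithm for the estimator, and we have not optimized the constants.

Section \ref{sec:notation} defines the estimator and bounds its Hellinger risk for fixed design. Sections \ref{sec:bounds} and \ref{sec:lownoise} give the excess risk bounds without and with a margin. Section \ref{sec:random} treats random design and Section \ref{sec:multi} several classes. The proofs, together with the result for general exponential families, are in the Appendix.

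\section{Notation and preliminaries}\label{sec:notation}

Let
\be\label{eq:model}
p_\beta(\bx)=\frac{\exp(\beta^t\bx)}{1+\exp(\beta^t\bx)},\qquad V(k)=k\ln\frac{de}{k},\quad 1\le k\le d.
\ee
The function $V$ is increasing. By the $d_0$-sparse logistic model we mean that $p=p_\beta$ for some $\beta$ with $\|\beta\|_0\le d_0$, where $\|\beta\|_0$ counts the nonzero entries. We write $H^2(P,P')=\frac12\int(\sqrt{dP}-\sqrt{dP'})^2$ for the squared Hellinger distance, and $H^2(p,p')$ for its value at two Bernoulli laws. Throughout, $C,C_0,C_1,\ldots$ are positive absolute constants.

Until Section \ref{sec:random} the labels $Y_i\sim Bin(1,p(\bx_i))$ are independent and the design matrix $X$, with rows $\bx_1,\ldots,\bx_n$, is deterministic of rank $r\ge1$. Risks are then computed under the empirical distribution $P_X$ of the rows. Define the complexity of $\beta$ by
\be\label{eq:v}
v(\beta)=\min\{V(\|\beta\|_0\vee1),\,r\},
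\ee
and let $\bH^2(\beta,\gamma)=\sum_{i=1}^nH^2(p_\beta(\bx_i),p_\gamma(\bx_i))$.

We test a candidate $\beta$ against a competitor $\gamma$ by a bounded version of the score statistic in the direction $\gamma-\beta$:
\be\label{eq:S}
S(\beta,\gamma)=\sum_{i=1}^n\big(Y_i-p_\beta(\bx_i)\big)\,t_i\left(1+\frac{1-2p_\beta(\bx_i)}{32}\,t_i\right),\qquad t_i=\tanh\frac{(\gamma-\beta)^t\bx_i}{2}.
\ee
Let $\Theta=\mathbb{Q}^d$ and $\kappa=1/210$, and let $c$ be the absolute constant fixed in Appendix B. Put
\be\label{eq:ups}
\Upsilon(\beta)=\sup_{\gamma\in\Theta}\left\{S(\beta,\gamma)-\kappa\bH^2(\beta,\gamma)-c\,v(\gamma)\right\}.
\ee
The estimator $\hb$ is the first element, in a fixed enumeration of $\Theta$, such that
\be\label{eq:est}
\Upsilon(\hb)+2c\,v(\hb)\le\inf_{\beta\in\Theta}\left\{\Upsilon(\beta)+2c\,v(\beta)\right\}+1.
\ee
Since $-c\,v(\beta)\le\Upsilon(\beta)\le2n$, it always exists, even for separable data. The min-max form of (\ref{eq:ups})--(\ref{eq:est}) is borrowed from $\rho$-estimation. The statistic is different: in (\ref{eq:S}) the competitor enters only through a truncated linear function.

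\begin{theorem}\label{th:hell}
For any design matrix $X$ and any function $p$ with values in $[0,1]$,
$$
E\,\frac1n\sum_{i=1}^nH^2\big(p(\bx_i),p_{\hb}(\bx_i)\big)\le C\inf_{\beta\in\R^d}\left\{\frac1n\sum_{i=1}^nH^2\big(p(\bx_i),p_\beta(\bx_i)\big)+\frac{v(\beta)}{n}\right\}.
$$
In the $d_0$-sparse logistic model the right-hand side is at most $C\min(V(d_0),r)/n$.
\end{theorem}

Theorem \ref{th:hell} follows from Theorem \ref{th:glm} in Appendix B. A change of estimator is needed, because Theorem \ref{th:hell} is false for penalized maximum likelihood however large the constant in the penalty is.

\begin{proposition}\label{prop:mle}
Fix $\lambda\ge1$ and let $\delta=e^{-20\lambda}/8$, $d=\lceil4\delta n\rceil+1$, $\bx_i=(1,i,\ldots,i^{d-1})^t$ and $p(\bx_i)=\delta$ for all $i$. This is a $1$-sparse logistic model. Let $\widetilde\beta$ minimize, to within one, the negative log-likelihood plus $\lambda V(\|\beta\|_0\vee1)$. Then $n^{-1}\sum_iH^2(p(\bx_i),p_{\widetilde\beta}(\bx_i))\ge\delta^2/4$ with probability tending to one as $n\to\infty$.
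\end{proposition}

In this example the risk of $\hb$ is $O(n^{-1}\ln n)$.

\section{Bounds for the misclassification excess risk}\label{sec:bounds}

We pass to classification by a standard plug-in argument (cf.\ Audibert and Tsybakov, 2007), which is valid for both types of design.

\begin{lemma}\label{lem:plug}
Let $\widehat p$ be an estimator with $E\int H^2(p,\widehat p\,)\,dP_X\le\varepsilon$, and let $\heta=I\{\widehat p\ge1/2\}$. Then for all $t>0$,
$$
\cE(\heta,\eta^*)\le\min\left(\sqrt{8\varepsilon},\ \ 2t\,P_X(|p-1/2|<t)+\frac{4\varepsilon}{t}\right).
$$
\end{lemma}

Combining the first bound with Theorem \ref{th:hell} gives the following.

\begin{theorem}\label{th:upper}
Let $\heta(\bx)=I\{\hb^t\bx\ge0\}$. For any design matrix $X$ and any $1\le d_0\le d$,
$$
\sup_{\|\beta\|_0\le d_0}\cE(\heta,\eta^*)\le C\sqrt{\frac{\min\left(d_0\ln\frac{de}{d_0},\,r\right)}{n}}.
$$
\end{theorem}

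This is the bound of Theorem 1 of Abramovich and Grinshtein (2019) without Assumption (A) and without the factor $(\delta(1-\delta))^{-1/2}$. At this slow rate penalized ERM is also free of $\delta$. The gain over both methods appears under low noise.

\section{Faster rates under a low-noise condition}\label{sec:lownoise}

We use the margin condition of Massart and N\'ed\'elec (2006).

\begin{assumption}[\bf B]
For some $0\le h<1/2$, $|p(\bx)-1/2|\ge h$ for $P_X$-almost all $\bx$.
\end{assumption}

Theorem \ref{th:hell} and Lemma \ref{lem:plug} with $t=h$ yield the next result for the same classifier.

\begin{theorem}\label{th:upperln}
In the $d_0$-sparse logistic model with any design matrix $X$, under Assumption (B),
$$
\cE(\heta,\eta^*)\le C\min\left(\sqrt{\frac{\min\left(d_0\ln\frac{de}{d_0},\,r\right)}{n}},\ \frac{\min\left(d_0\ln\frac{de}{d_0},\,r\right)}{nh}\right).
$$
\end{theorem}

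Theorem 3 of Abramovich and Grinshtein (2019) requires in addition $|p(\bx_i)-1/2|\le\Delta<1/2$, and multiplies the complexity by the unbounded factor $(1-4h^2)/(1-4\Delta^2)$.

The matching lower bound is due to Abramovich and Grinshtein (2019, Theorem 4) for fixed design and, in essence, to Massart and N\'ed\'elec (2006) for random design. We recall its short proof in Appendix D to make the range of $h$ explicit.

\begin{proposition}\label{prop:lower}
Let $2\le d_0\lfloor\log_2(2d/d_0)\rfloor\le n$ and $0\le h\le1/6$. There is a fixed design for which
\be\label{eq:lower}
\inf_{\widetilde\eta}\sup_\beta\cE(\widetilde\eta,\eta^*)\ge C_1\min\left(\sqrt{\frac{V(d_0)}n},\ \frac{V(d_0)}{nh}\right),
\ee
where the supremum is over $d_0$-sparse $\beta$ satisfying Assumption (B). There is a random design with the same property for every $0\le h<1/2$.
\end{proposition}

Some restriction on $h$ is necessary for fixed design, since copying the observed labels has excess risk at most $1/2-h$.

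\begin{corollary}\label{cor:minimax}
Under the conditions of Proposition \ref{prop:lower}, the minimax excess risk for the worst fixed design equals the right-hand side of (\ref{eq:lower}) up to absolute constants. The single classifier $\heta$ attains it for all such $d_0$ and $h$.
\end{corollary}

\section{Random design}\label{sec:random}

Now let $(\bX_i,Y_i)$, $i=1,\ldots,n$, $n\ge3$, be i.i.d., where $\bX_i$ has an arbitrary unknown distribution $P_X$ on $\R^d$. Passing from the observed points to $P_X$ by uniform convergence would bring the logarithm back. We avoid it by a vote.

Take three disjoint blocks of $N=\lfloor n/3\rfloor$ observations. On each block compute the estimator (\ref{eq:est}) with $v(\beta)=V(\|\beta\|_0\vee1)$, and call the results $\hb_1,\hb_2,\hb_3$. Put
\be\label{eq:median}
\widehat p(\bx)={\rm median}\big\{p_{\hb_1}(\bx),p_{\hb_2}(\bx),p_{\hb_3}(\bx)\big\},\qquad\heta(\bx)=I\{\widehat p(\bx)\ge1/2\}.
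\ee
Thus $\heta$ is the majority vote of three linear classifiers. Voting was used against the logarithm in noiseless classification by Simon (2015) and Hanneke (2016). We adapt the analysis of three voters by Aden-Ali {\em et al.} (2024), which H{\o}gsgaard, Larsen and Zou (2026) extended to medians in noiseless regression.

\begin{theorem}\label{th:random}
For any $P_X$ and any measurable function $p$ with values in $[0,1]$,
$$
E\int H^2(p,\widehat p\,)\,dP_X\le C\inf_{\beta\in\R^d}\left\{\int H^2(p,p_\beta)\,dP_X+\frac{V(\|\beta\|_0\vee1)}{n}\right\}.
$$
\end{theorem}

For random design we allow the more general condition of Mammen and Tsybakov (1999).

\begin{assumption}[\bf B1]
For some $0<h<1/2$ and $0\le\alpha\le\infty$, $P_X(|p-1/2|<t)\le(t/h)^\alpha$ for all $0<t<h$.
\end{assumption}

It is void for $\alpha=0$ and is Assumption (B) for $\alpha=\infty$.

\begin{theorem}\label{th:randomln}
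In the $d_0$-sparse logistic model with any $P_X$, under Assumption (B1), the classifier (\ref{eq:median}) satisfies
\be\label{eq:tsy}
\cE(\heta,\eta^*)\le C\min\left(\sqrt{\frac{V(d_0)}n},\ \ h\left(\frac{V(d_0)}{nh^2}\right)^{\frac{\alpha+1}{\alpha+2}}\right),
\ee
where $C$ does not depend on $\alpha$. For $\alpha=\infty$ the second term is $V(d_0)/(nh)$.
\end{theorem}

This removes the bounded support, the boundedness of the logit and the eigenvalue condition from Theorems 6 and 7 of Abramovich and Grinshtein (2019). It also has no factor $1+\alpha$, in contrast to the bound of Hanneke, Wang and Xu (2026) for general VC classes.

For $d_0$ as in Proposition \ref{prop:lower}, the right-hand side of (\ref{eq:lower}) is therefore the minimax order under Assumption (B) for all $0\le h<1/2$. Proposition \ref{prop:lower} with $h=0$ and Lemma \ref{lem:plug} show also that the order $V(d_0)/n$ in Theorems \ref{th:hell} and \ref{th:random} is minimax.

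\section{Multiclass classification}\label{sec:multi}

Let $Y\in\{1,\ldots,L\}$, and let $p(\bx)$ now be the vector of class probabilities. In the multinomial logistic model, $p_\beta(\bx)$ is proportional to $(\exp(\beta_l^t\bx))_{l\le L}$, where $\beta$ is a $d\times L$ matrix with columns $\beta_l$ and $\beta_L=0$. Let $\|\beta\|_0$ count its nonzero rows, and put
$$
V_L(k)=\begin{cases}k(L-2)+V(k)&\mbox{for fixed design,}\\ k(L-2)\ln L+V(k)&\mbox{for random design.}\end{cases}
$$
We use (\ref{eq:ups})--(\ref{eq:est}) over rational matrices, with $v(\beta)=V_L(\|\beta\|_0\vee1)$ and with the general form (\ref{eq:Sgen}) of $S$. For fixed design let $\widehat p=p_{\hb}$. For random design let $\widehat p(\bx)$ be a member of a pair that is closest in $H$ among the three vectors $p_{\hb_j}(\bx)$. For $L=2$ the median is such a choice. Let $\heta(\bx)$ be a most probable class under $\widehat p(\bx)$. In Assumption (B1) and Lemma \ref{lem:plug}, read $|p-1/2|$ as half the gap between the two largest class probabilities.

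\begin{theorem}\label{th:multi}
For any fixed or random design and any $p$,
$$
E\int H^2(p,\widehat p\,)\,dP_X\le C\inf_\beta\left\{\int H^2(p,p_\beta)\,dP_X+\frac{V_L(\|\beta\|_0\vee1)}n\right\}.
$$
If $p=p_\beta$ with $\|\beta\|_0\le d_0$ and Assumption (B1) holds, then (\ref{eq:tsy}) holds with $V_L(d_0)$ in place of $V(d_0)$.
\end{theorem}

For random design, Abramovich, Grinshtein and Levy (2021) obtain the complexity $d_0(L-1)+V(d_0)$ with a constant $C(\delta)$, assuming that all class probabilities exceed $\delta$. This forces $\delta<1/L$, so their constant is not known to be uniform in $L$. Ours is absolute. We do not know whether the factor $\ln L$ is needed for random design.

\section*{Appendix}

The value of $C$ may change from line to line, and $\epsilon_1,\epsilon_2,\ldots$ are independent random signs. Besides symmetrization and Sauer's lemma we use the following standard facts. For (F1)--(F3) see Boucheron, Lugosi and Massart (2013, Chapters 6, 11 and 13), for (F4) Klein and Rio (2005), and for (F5) Boucheron, Bousquet and Lugosi (2005, Theorem 5.1).

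\begin{itemize}
\item[(F1)] If $\chi$ is $K$-Lipschitz and $\chi(0)=0$, then $E\sup_{a\in A}|\sum\epsilon_i\chi(a_i)|\le2KE\sup_{a\in A}|\sum\epsilon_ia_i|$ for bounded $A\subset\R^n$.
\item[(F2)] If $\cA$ is a class of subsets of an $m$-point set with VC-dimension at most $k$, $k\ge1$, then $E\sup_{A\in\cA}|\sum_{i\in A}\epsilon_i|\le C\sqrt{km}$.
\item[(F3)] If $Z=\sup_{a\in A}|\sum\epsilon_ia_i|$ and $\|a\|_2^2\le R$ on $A$, then $P(Z>EZ+s)\le e^{-s^2/(8R)}$ for $s>0$.
\item[(F4)] Let $Z=\sup_\gamma|\sum_i(G_{\gamma i}(Y_i)-EG_{\gamma i}(Y_i))|$, with countably many $\gamma$, independent $Y_i$, $|G_{\gamma i}|\le2$ and $\sum_iEG_{\gamma i}^2(Y_i)\le\sigma^2$. Then $Z\le C(EZ+\sigma\sqrt x+x)$ with probability at least $1-e^{-x}$.
\item[(F5)] Let $\bX_1,\ldots,\bX_m$ be i.i.d.\ with law $Q$, and let $\cA$ be a countable class with VC-dimension at most $j$, $j\ge1$. With probability at least $1-e^{-x}$, all $A\in\cA$ satisfy
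$mQ(A)\le2\sum_iI\{\bX_i\in A\}+C\big(j\ln(e+m/j)+x\big)$.
\end{itemize}
We also use the classical fact that, for a fixed function $a$ and for $w$ ranging over a $k$-dimensional linear space of functions, the sets $\{w\ge a\}$ have VC-dimension at most $k$.

\subsection*{Appendix A: Local complexity of a truncated linear space}

Let $\phi(t)=\tanh(t/2)$. The next lemma is the step that removes the logarithm. A bound based on the VC-dimension alone would have an extra factor $\sqrt{\ln(e+n/R)}$.

\begin{lemma}\label{lem:key}
Let $W\subset\R^n$ be a linear subspace of dimension at most $k$, where $1\le k\le R$, and let $\cT=\{w\in W:\sum_i\phi^2(w_i)\le R\}$. Then
$$
E\sup_{w\in\cT}\Big|\sum_{i=1}^n\epsilon_i\phi(w_i)\Big|\le C\sqrt{kR}.
$$
\end{lemma}

\begin{proof}
We construct a random subset of $\cT$ that has small complexity and contains any given $w\in\cT$ with probability at least $e^{-6k}$. The construction combines random sampling in the manner of Clarkson and Shor (1989) with the leave-one-out bound on leverage scores of Cohen {\em et al.} (2015).

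\medskip\noindent{\em Step 1. Leverages.}
For $J\subset\{1,\ldots,n\}$ let $w_J$ be the restriction of $w$ to $J$, let $W_J=\{w_J:w\in W\}$, and put
$$
\tau_i(J)=\sup\{w_i^2:\ w\in W,\ \|w_J\|_2\le1\}\in[0,\infty].
$$
For $i\in J$ these are the diagonal entries of the orthogonal projector onto $W_J$, so $\sum_{i\in J}\tau_i(J)\le k$. For $i\notin J$ we have $\tau_i(J\cup\{i\})=\tau_i(J)/(1+\tau_i(J))$, read as $1$ if $\tau_i(J)=\infty$. Hence $\min(1,\tau_i(J))\le2\tau_i(J\cup\{i\})$ for all $i$.

Suppose that $J$ is obtained by keeping each element of a set $J_0$ independently with probability $\pi$. Since $\tau_i(J\cup\{i\})$ is independent of the event $\{i\in J\}$,
\be\label{eq:lev}
E\sum_{i\in J_0}\min(1,\tau_i(J))\le\frac2\pi\,E\sum_{i\in J}\tau_i(J)\le\frac{2k}\pi.
\ee

\medskip\noindent{\em Step 2. A random cover.}
Call $J$ good if $\sum_{i=1}^n\min(1,\tau_i(J))\le36R$, and let $\cT_J=\{w\in\cT:\|w_J\|_2^2\le10k\}$. Draw $J$ from $\{1,\ldots,n\}$ with $\pi=k/(2R)\le1/2$, independently of the signs.

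Fix $w\in\cT$ and let $O=\{i:|w_i|>1\}$. Since $\min(t^2,1)\le5\phi^2(t)$, we have $|O|\le5R$ and $\sum_{i\notin O}w_i^2\le5R$. The event $J\cap O=\emptyset$ has probability at least $(1-\pi)^{5R}\ge e^{-5k}$. Conditionally on it, $\|w_J\|_2^2$ has mean at most $5R\pi=5k/2$. By (\ref{eq:lev}) with $J_0=O^c$, the sum $\sum_{i=1}^n\min(1,\tau_i(J))$ has conditional mean at most $5R+4R$. Two applications of Markov's inequality give
\be\label{eq:cover}
P(J\mbox{ is good and }w\in\cT_J)\ge\tfrac12e^{-5k}\ge e^{-6k}.
\ee

\medskip\noindent{\em Step 3. One piece of the cover.}
Fix a good $J$. Let $Z_J=\sup_{w\in\cT_J}|\sum_i\epsilon_i\phi(w_i)|$ and $F=\{i:\tau_i(J)>1\}$. Then $|F|\le36R$ and $\sum_{i\notin F}\tau_i(J)\le36R$. Write $\phi(w_i)=\int_{-1}^1I\{w_i\ge\phi^{-1}(s)\}\,ds-1$ and apply (F2) for each $s$. This gives
$$
E\sup_{w\in W}\Big|\sum_{i\in F}\epsilon_i\phi(w_i)\Big|\le C\sqrt{k|F|}\le C\sqrt{kR}.
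$$
For $i\notin F$, finiteness of $\tau_i(J)$ implies that $w_i$ is a linear function of $w_J$. Thus $w_i=\langle z_i,w_J\rangle$ for some $z_i\in W_J$ with $\|z_i\|_2^2=\tau_i(J)$. By (F1) and the Cauchy--Schwarz inequality,
$$
E\sup_{w\in\cT_J}\Big|\sum_{i\notin F}\epsilon_i\phi(w_i)\Big|\le\sqrt{10k}\;E\Big\|\sum_{i\notin F}\epsilon_iz_i\Big\|_2\le\sqrt{360kR}.
$$
So $EZ_J\le C_2\sqrt{kR}$, and (F3) gives $P(Z_J>C_2\sqrt{kR}+s)\le e^{-s^2/(8R)}$.

\medskip\noindent{\em Step 4. Averaging.}
Let $Z$ be the supremum over $\cT$. If the signs are such that $Z>t$, some $w\in\cT$ has $|\sum_i\epsilon_i\phi(w_i)|>t$. By (\ref{eq:cover}), the probability over $J$ that $J$ is good and $Z_J>t$ is then at least $e^{-6k}$. Fubini's theorem yields
$$
P(Z>C_2\sqrt{kR}+s)\le e^{6k-s^2/(8R)},
$$
and integration over $s$ completes the proof.
\end{proof}

\subsection*{Appendix B: The estimator for a general exponential family}

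\subsubsection*{B1: The test statistic}

Let $f,g$ be everywhere positive probability densities with respect to a measure $\mu$, and let $\xi=\ln(g/f)$. Define
$$
a_{f,g}(y)=\int\phi\big(\xi(y)-\xi(y')\big)f(y')\,d\mu(y'),\qquad
\psi_{f,g}=a_{f,g}+\frac1{32}\Big(a_{f,g}^2-\int a_{f,g}^2f\,d\mu\Big),
$$
$$
\sigma^2_{f,g}=\iint\phi^2\big(\xi(y)-\xi(y')\big)f(y)f(y')\,d\mu(y)\,d\mu(y').
$$
Normalizing constants cancel in $\xi(y)-\xi(y')$, which is why Lemma \ref{lem:key} will apply. Since $\phi$ is odd, $a_{f,g}$ and $\psi_{f,g}$ have mean zero under $f$. The quadratic term in $\psi_{f,g}$ makes the second inequality below hold at every point.

\begin{lemma}\label{lem:pair}
We have $\sigma^2_{f,g}\le16H^2(f,g)$, and for every $y$,
$$
\psi_{f,g}(y)+\psi_{g,f}(y)\ge H^2(f,g)/70=3\kappa H^2(f,g).
$$
\end{lemma}

\begin{proof}
Let $\Delta=\frac12\int(f-g)^2/(f+g)$. Then $H^2(f,g)\le\Delta\le\min(1,2H^2(f,g))$. From $|\phi(s-t)|\le|\phi(s)|+|\phi(t)|$ and $\phi(\xi)=(g-f)/(g+f)$ we get
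$$
\sigma^2_{f,g}+\sigma^2_{g,f}\le4\int\phi^2(\xi)(f+g)=8\Delta.
$$
This proves the first claim.

Let $U_1,U_2,U_3$ be independent with density $f$, and let $\phi_j=\phi(\xi(U_j)-\xi(U_{j+1}))$, with indices modulo $3$. Any three numbers in $[-1,1]$ satisfy $\phi_1\phi_2+\phi_2\phi_3+\phi_3\phi_1\ge-1$, as one checks at the vertices of the cube. Each product has mean $-\int a_{f,g}^2f$, so $\int a_{f,g}^2f\le1/3$. Also $\int a_{f,g}^2f\le\sigma^2_{f,g}$ by Jensen's inequality. The same holds with $f$ and $g$ exchanged, and therefore
\be\label{eq:omega}
\omega:=\int a_{f,g}^2f+\int a_{g,f}^2g\le\min(2/3,\,8\Delta).
\ee

Fix $y$. Put $s=g(y)/f(y)$, $\lambda=s/(1+s)$, $z=2\lambda-1$ and
$$
D=1-\int\frac{fg}{\lambda f+(1-\lambda)g}=\lambda(1-\lambda)\int\frac{(f-g)^2}{\lambda f+(1-\lambda)g}.
$$
The second form follows on writing $1=\int((1-\lambda)f+\lambda g)$. The denominator is at most $\max(\lambda,1-\lambda)(f+g)$, so $D\ge(1-|z|)\Delta\ge0$. Moreover,
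$$
a_{f,g}(y)=\int\frac{sf-g}{sf+g}\,f=1-2(1-\lambda)(1-D)=D+z(1-D),
$$
and in the same way $a_{g,f}(y)=D-z(1-D)$. Hence
$$
\psi_{f,g}(y)+\psi_{g,f}(y)=2D+\frac{2D^2+2z^2(1-D)^2-\omega}{32}.
$$

\noindent{\em Case 1.} $|z|\le3/4$. By (\ref{eq:omega}) the sum is at least $\Delta/2-8\Delta/32=\Delta/4$.

\noindent{\em Case 2.} $|z|>3/4$. Since $z^2(1-D)^2\ge z^2-2D$, the sum is at least
$$
\frac{2z^2-\omega}{32}\ge\frac{9/8-2/3}{32}=\frac{11}{768}\ge\frac{\Delta}{70}.\qedhere
$$
\end{proof}

\subsubsection*{B2: An oracle inequality}

Consider the densities $f_{\beta,i}(y)=\exp\{\beta^tT_i(y)-\Lambda_i(\beta)\}$ with respect to measures $\mu_i$, $i=1,\ldots,n$. Here the $T_i$ are arbitrary measurable maps into $\R^m$, and $\beta$ ranges over a countable set $\Theta\subset\R^m$ on which the normalizers $\Lambda_i$ are finite. Let $\Theta$ be covered by finitely many linear subspaces $\cb_M$, with weights $v_M\ge1$ such that
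\be\label{eq:weights}
\dim\big\{(i,y)\mapsto\beta^tT_i(y):\ \beta\in\cb_M\big\}\le v_M,\qquad\sum_Me^{-2v_M}\le1.
\ee
Put $v(\beta)=\min\{v_M:\beta\in\cb_M\}$ and
\be\label{eq:Sgen}
S(\beta,\gamma)=\sum_{i=1}^n\psi_{f_{\beta,i},f_{\gamma,i}}(Y_i),\qquad\bH^2(\beta,\gamma)=\sum_{i=1}^nH^2(f_{\beta,i},f_{\gamma,i}),
\ee
and define $\hb$ by (\ref{eq:ups})--(\ref{eq:est}).

\begin{theorem}\label{th:glm}
There are absolute constants $c$ and $C$ such that the following holds. Let $Y_1,\ldots,Y_n$ be independent with arbitrary laws $P_1,\ldots,P_n$. For each $\beta\in\Theta$ and $x>0$, with probability at least $1-e^{-x}$,
$$
\sum_{i=1}^nH^2(P_i,f_{\hb,i})+v(\hb)\le C\Big\{\sum_{i=1}^nH^2(P_i,f_{\beta,i})+v(\beta)+x\Big\}.
$$
Consequently, the same bound without $x$ holds in expectation.
\end{theorem}

The theorem covers all generalized linear models with a canonical link. With i.i.d.\ data, a single subspace and a Hellinger-dense $\Theta$, it also shows that every $m$-parameter exponential family can be estimated with squared Hellinger risk $Cm/n$.

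\begin{proof}
Fix $\beta$ and write
$$
f_i=f_{\beta,i},\quad a_{\gamma i}=a_{f_i,f_{\gamma,i}},\quad H_{\gamma i}=H(f_i,f_{\gamma,i}),\quad e_i=H(P_i,f_i),\quad b=\sum_ie_i^2.
$$
Let $G_{\gamma i}=\chi(a_{\gamma i})$, where $\chi(a)=a+a^2/32$ is $2$-Lipschitz on $[-1,1]$. Then $S(\beta,\gamma)=S_1(\gamma)+S_2(\gamma)$, where
$$
S_1(\gamma)=\sum_i\big(G_{\gamma i}(Y_i)-EG_{\gamma i}(Y_i)\big),\qquad S_2(\gamma)=\sum_i\Big(\int G_{\gamma i}\,dP_i-\int G_{\gamma i}f_i\,d\mu_i\Big).
$$
For laws $P,P'$ at Hellinger distance $H$ and a bounded function $G$, the triangle and Cauchy--Schwarz inequalities give
\be\label{eq:change}
\begin{split}
\|G\|_{L_2(P)}&\le\|G\|_{L_2(P')}+\sqrt2H\|G\|_\infty,\\
\Big|\int G\,d(P-P')\Big|&\le\sqrt2H\big(\|G\|_{L_2(P)}+\|G\|_{L_2(P')}\big).
\end{split}
\ee

\medskip\noindent{\em Step 1. The bias.}
By Lemma \ref{lem:pair}, $\|G_{\gamma i}\|_{L_2(f_i)}\le8H_{\gamma i}$. Thus (\ref{eq:change}) implies
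\be\label{eq:bias}
S_2(\gamma)\le C\sum_i(e_iH_{\gamma i}+e_i^2)\le\frac\kappa2\bH^2(\beta,\gamma)+Cb.
\ee

\medskip\noindent{\em Step 2. One model and one radius.}
For $R\ge1$ let $\Gamma=\{\gamma\in\Theta\cap\cb_M:\bH^2(\beta,\gamma)+b\le R\}$. Assume that $\Gamma$ is not empty, and let $Z_{M,R}=\sup_{\gamma\in\Gamma}|S_1(\gamma)|$. Draw independent $Y_i'\sim f_i$, independently of the data, and put
$$
w_i(\gamma)=(\gamma-\beta)^t\big(T_i(Y_i)-T_i(Y_i')\big).
$$
Then $a_{\gamma i}(Y_i)=E[\phi(w_i(\gamma))\,|\,Y_i]$. By (\ref{eq:change}) and Lemma \ref{lem:pair}, for $\gamma\in\Gamma$,
\be\label{eq:var}
\sum_iE\phi^2(w_i(\gamma))\le\sum_i(32H_{\gamma i}^2+4e_i^2)\le32R.
\ee
Define
$$
\rho=E\sup_{\gamma\in\Gamma}\Big|\sum_i\epsilon_i\phi(w_i(\gamma))\Big|,\qquad\widehat R=\sup_{\gamma\in\Gamma}\sum_i\phi^2(w_i(\gamma)).
$$
Symmetrization, (F1) for $\chi$ and Jensen's inequality give $EZ_{M,R}\le8\rho$. Symmetrization, (F1) for the square and (\ref{eq:var}) give $E\widehat R\le32R+8\rho$.

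Given all $Y_i$ and $Y_i'$, the vectors $w(\gamma)$, $\gamma\in\Gamma$, lie in a subspace of dimension at most $k=v_M+1$, by (\ref{eq:weights}). We apply Lemma \ref{lem:key} conditionally, with $\widehat R+k$ in place of $R$, and obtain
$$
\rho\le CE\sqrt{k(\widehat R+k)}\le C\sqrt{k(32R+8\rho+k)}.
$$
Hence $\rho\le C(\sqrt{v_MR}+v_M)$. By (\ref{eq:var}) we may use (F4) with $\sigma^2=128R$. With probability at least $1-e^{-x}$,
\be\label{eq:one}
Z_{M,R}\le C\big(\sqrt{R(v_M+x)}+v_M+x\big).
\ee

\medskip\noindent{\em Step 3. All models and radii.}
Apply (\ref{eq:one}) to every $M$ and every $R=2^j$, $j\ge0$, with $x+2v_M+j+1$ in place of $x$. By (\ref{eq:weights}), all these bounds hold on an event of probability at least $1-e^{-x}$. Since $j\le2\sqrt R$, on this event $Z_{M,R}\le\kappa R/4+C(v_M+x)$.

For a given $\gamma$, choose $M$ that attains $v(\gamma)$ and the least $j\ge0$ with $\bH^2(\beta,\gamma)+b\le2^j$. Then $2^j\le1+2\bH^2(\beta,\gamma)+2b$. Adding (\ref{eq:bias}), we get
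$$
S(\beta,\gamma)\le\kappa\bH^2(\beta,\gamma)+C_0\big(v(\gamma)+b+x\big)\qquad\mbox{for all }\gamma\in\Theta.
$$
The constant $C_0$ does not involve $c$, and we set $c=C_0$. On the same event, then, $\Upsilon(\beta)\le c(b+x)$.

\medskip\noindent{\em Step 4. Conclusion.}
By Lemma \ref{lem:pair}, (\ref{eq:ups}) and (\ref{eq:est}), in this order,
\begin{align*}
\kappa\bH^2(\beta,\hb)&\le S(\beta,\hb)+S(\hb,\beta)-2\kappa\bH^2(\beta,\hb)\\
&\le\Upsilon(\beta)+\Upsilon(\hb)+c\,v(\hb)+c\,v(\beta)\\
&\le2\Upsilon(\beta)+3c\,v(\beta)-c\,v(\hb)+1.
\end{align*}
It remains to use $\sum_iH^2(P_i,f_{\hb,i})\le2b+2\bH^2(\beta,\hb)$ and $v(\beta)\ge1$.
\end{proof}

\subsubsection*{B3: Proof of the Hellinger bounds for fixed design}

For Theorem \ref{th:hell} take $T_i(y)=y\bx_i$, $y\in\{0,1\}$. With $p=p_\beta(\bx_i)$ we have $a_{f_{\beta,i},f_{\gamma,i}}(y)=(y-p)t_i$ and $(y-p)^2-p(1-p)=(1-2p)(y-p)$. So (\ref{eq:Sgen}) coincides with (\ref{eq:S}).

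For nonempty $M\subset\{1,\ldots,d\}$ let $\cb_M$ consist of the vectors supported on $M$. Put $v_M=V(|M|)$ for $|M|<d$, and $v_M=r$ for $|M|=d$. This gives (\ref{eq:v}). Condition (\ref{eq:weights}) holds, because $V(k)\ge k$ and $\binom dk\le e^{V(k)}$, so that $\sum_Me^{-2v_M}\le\sum_{k\ge1}e^{-k}+e^{-2}<1$. Theorem \ref{th:glm} gives the bound for rational $\beta$. It extends to real $\beta$ by continuity, using rational approximations with the same support.

For $L$ classes, let $T_i(y)$ be the matrix with $\bx_i$ in column $y$ and zeros elsewhere. Let $\cb_M$ consist of the matrices with $\beta_L=0$ whose nonzero rows lie in $M$, and put $v_M=V_L(|M|)$ for all nonempty $M$. Both versions of $V_L$ satisfy $V_L(k)\ge\max(k(L-1),V(k))$, so (\ref{eq:weights}) holds for both. This proves the first claim of Theorem \ref{th:multi} for fixed design. \qed

\subsection*{Appendix C: Proof of the Hellinger bounds for random design}

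We prove the first claim of Theorem \ref{th:multi}. Theorem \ref{th:random} is the case $L=2$. The first lemma extends the argument of Aden-Ali {\em et al.} (2024) to error sets that contain some sample points and come from a data-dependent class.

\begin{lemma}\label{lem:two}
Let $\bX_1,\ldots,\bX_N$ be i.i.d.\ with law $P_X$, and let $\cA_j$, $j\ge1$, be countable classes of measurable sets with VC-dimension at most $j$. Let $\widehat j$ and $\widehat A\in\cA_{\widehat j}$ be random, possibly dependent on the sample, and put $U=E\big[\,\widehat j+\sum_iI\{\bX_i\in\widehat A\}\big]$. Then $q(\bx)=P(\bx\in\widehat A)$ satisfies $\int q^2\,dP_X\le CU/N$.
\end{lemma}

\begin{proof}
We may assume $U<\infty$. Fix a set $B$ with $\nu=NP_X(B)>0$, and let $m$ be the number of sample points in $B$. Given their indices, these points are i.i.d.\ with law $Q=P_X(\cdot\,|B)$. Apply (F5) to each $\cA_j$ with $x+j$ in place of $x$, take the union over $j$, and integrate over $x$. We get
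$$
E[mQ(\widehat A)]\le2U+CE\big[\,\widehat j\ln(e+m/\widehat j)+1\big]\le CU\ln(e+\nu/U).
$$
The last step is Jensen's inequality: $j\ln(e+m/j)$ is jointly concave in $(j,m)$ and increasing in $j$, and $Em=\nu$. By Chebyshev's inequality $\nu P(m<\nu/2)\le4$. Therefore
$$
N\int_Bq\,dP_X=\nu EQ(\widehat A)\le2E[mQ(\widehat A)]+4\le CU\ln(e+\nu/U).
$$
Take the deterministic set $B=\{q>s\}$, $0<s<1$, and let $u=NP_X(q>s)/U$. Then $su\le C\ln(e+u)\le C(1+u^{1/3})$, so $u\le Cs^{-3/2}$. Finally,
$$
\int q^2\,dP_X=\int_0^12sP_X(q>s)\,ds\le\frac{CU}N.\qedhere
$$
\end{proof}

Let $\ell_\beta(\bx)=H^2(p(\bx),p_\beta(\bx))$. The next lemma approximates the level sets of $\ell_\beta$ by a VC class.

\begin{lemma}\label{lem:level}
For $0<t<1$ there are measurable sets $A_{\beta,t}$ with $\{\ell_\beta>t\}\subset A_{\beta,t}\subset\{\ell_\beta>t/4\}$ such that, for $1\le k\le d$, the class $\{A_{\beta,t}:\|\beta\|_0\le k\}$ has VC-dimension at most $C_3V_L(k)\ln(e/t)$.
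\end{lemma}

\begin{proof}
Let $s=\sqrt t/4$ and $J=\lceil s^{-1}\ln(L/s^2)\rceil$. Divide the logit vectors $\theta\in\R^L$ into cells, according to which of the inequalities
$$
\theta_l-\theta_{l'}\ge js,\qquad l\ne l',\quad j=0,\ldots,J,
$$
they satisfy. The number $K$ of these inequalities is at most $(L/t)^C$.

Two vectors $\theta,\theta'$ in one cell attain their maxima at a common coordinate. Shift each so that its maximum is zero, and let $u=(e^{\theta_l/2})_l$ and $u'=(e^{\theta_l'/2})_l$. For each $l$, either $|\theta_l-\theta_l'|\le s$, in which case $|u_l-u_l'|\le su_l$, or both $u_l^2$ and $u_l'^2$ are at most $s^2/L$. As $\|u\|_2\ge1$, it follows that $\|u-u'\|_2^2\le2s^2\|u\|_2^2$. The Hellinger distance between the two corresponding probability vectors is thus
$$
\frac1{\sqrt2}\left\|\frac u{\|u\|_2}-\frac{u'}{\|u'\|_2}\right\|_2\le\frac{\sqrt2\,\|u-u'\|_2}{\|u\|_2}\le2s=\frac{\sqrt t}2.
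$$
Let $A_{\beta,t}$ be the set of $\bx$ for which the cell of $(\beta_l^t\bx)_l$ contains a point whose probability vector is at distance more than $\sqrt t$ from $p(\bx)$. It is measurable, since a countable dense subset of each cell suffices. The first inclusion is immediate, and the second follows from the triangle inequality.

Whether a given $\bx$ lies in $A_{\beta,t}$ is determined by $K$ linear inequalities in $\beta$. Let $D=k(L-1)$, and suppose that $m\ge D$ points are shattered. Sauer's lemma, applied to the $mK$ inequalities for each set of $k$ rows, gives $2^m\le e^{V(k)}(emK/D)^D$. Since $D\ln(em/D)\le m/2+D\ln2$,
$$
m(\ln2-1/2)\le V(k)+D\ln(2K)\le CV_L(k)\ln(e/t).\qedhere
$$
\end{proof}

Now let $\hb$ be the estimator computed from one block. Fix a rational $\beta$ and put $\Omega=N\int\ell_\beta\,dP_X+v(\beta)$. Theorem \ref{th:glm}, applied conditionally on the design points, gives
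$$
E\Big[\sum_{i=1}^N\ell_{\hb}(\bX_i)+v(\hb)\Big]\le C\Omega.
$$
For each $t$ we apply Lemma \ref{lem:two} with
$$
\cA_j=\{A_{\gamma,t}:\gamma\in\Theta,\ C_3v(\gamma)\ln(e/t)\le j\},\qquad\widehat j=\lceil C_3v(\hb)\ln(e/t)\rceil,\qquad\widehat A=A_{\hb,t}.
$$
The blocks are i.i.d.\ and $0\le\ell_\gamma\le1$, so
\begin{align*}
E\int\min(\ell_{\hb_1},\ell_{\hb_2})\,dP_X&=\int_0^1\!\!\int P\big(\ell_{\hb}(\bx)>t\big)^2\,dP_X(\bx)\,dt\\
&\le\frac CN\int_0^1E\Big[v(\hb)\ln(e/t)+\sum_{i=1}^NI\{\ell_{\hb}(\bX_i)>t/4\}\Big]dt\le\frac{C\Omega}N.
\end{align*}

Fix $\bx$, and let $\rho$ be the second smallest of the three distances $H(p(\bx),p_{\hb_j}(\bx))$. Two of the three estimates are within $\rho$ of $p(\bx)$. A closest pair contains one of these two and has diameter at most $2\rho$. Hence
$$
H^2(p(\bx),\widehat p(\bx))\le9\rho^2\le9\sum_{j<j'}\min\big(\ell_{\hb_j}(\bx),\ell_{\hb_{j'}}(\bx)\big).
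$$
Since $N\ge n/5$, the bound follows for rational $\beta$. It extends to all $\beta$ by dominated convergence. \qed

\subsection*{Appendix D: Remaining proofs}

\subsubsection*{D1: Proof of Lemma \ref{lem:plug} and of the bounds (\ref{eq:tsy})}

We argue for any $L$. Let $G(\bx)$ be the difference between the true probabilities of the classes $\eta^*(\bx)$ and $\heta(\bx)$, so that $\cE(\heta,\eta^*)=E\int G\,dP_X$. Since $\heta$ maximizes the estimated probabilities,
$$
G\le\sum_l|p_l-\widehat p_l|\le2\sqrt2\,H(p,\widehat p\,).
$$
Thus $E\int G^2\,dP_X\le8\varepsilon$, which gives the first bound of the lemma. If $G>0$, then $G\ge2|p-1/2|$. So $G\le2t\,I\{|p-1/2|<t\}+G^2/(2t)$, which gives the second.

For Theorem \ref{th:randomln}, Theorem \ref{th:random} allows $\varepsilon=CV(d_0)/n$. Let $u=V(d_0)/(nh^2)$. The first bound of the lemma gives the first term of (\ref{eq:tsy}), which is the smaller one if $u\ge1$. If $u<1$, take $t=hu^{1/(\alpha+2)}$ for finite $\alpha$, and let $t\uparrow h$ for $\alpha=\infty$. The same argument with $V_L$ proves the second claim of Theorem \ref{th:multi}. \qed

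\subsubsection*{D2: Proof of Proposition \ref{prop:mle}}

Vandermonde designs also underlie the lower bound of Chardon, Pathak and Zhivotovskiy (2026). With probability tending to one, the number of ones among the labels lies in $[\delta n/2,2\delta n]$. The polynomial $-\prod_{j:Y_j=1}((t-j)^2-1/4)$ then has degree at most $d-1$. At $t=i$ it is positive if $Y_i=1$ and negative otherwise. Along its large multiples the negative log-likelihood tends to zero, so the infimum of the criterion is at most $\lambda V(d)=\lambda d$.

For large $n$ the negative log-likelihood of $\widetilde\beta$ is therefore at most $\lambda d+1\le5\lambda\delta n$. At most $\delta n/4$ of the ones can have $p_{\widetilde\beta}(\bx_i)<e^{-20\lambda}=8\delta$. At least $\delta n/4$ indices thus have $p_{\widetilde\beta}(\bx_i)\ge8\delta$, and each contributes $H^2\ge(\sqrt8-1)^2\delta/2\ge\delta$. \qed

\subsubsection*{D3: Proof of Proposition \ref{prop:lower}}

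Let $k=\lfloor\log_2(2d/d_0)\rfloor$ and $m=d_0k$, so that $m-1$ is of the order $V(d_0)$. As in Lemma 1 of Abramovich and Grinshtein (2019), form a block-diagonal matrix from $d_0$ copies of the $k\times2^{k-1}$ matrix whose columns are all sign vectors with first entry $1$, and pad it with zero columns to width $d$. Call its rows ${\bf w}_1,\ldots,{\bf w}_m$. Every $\sigma\in\{\pm1\}^m$ equals $(\beta^t{\bf w}_j)_j$ for some $d_0$-sparse $\beta$.

Let $h'=\max\big(h,\sqrt{(m-1)/(32n)}\big)$ and $a=1/(32nh'^2)\le1/(m-1)$. After rescaling $\beta$, the probabilities $p({\bf w}_j)=1/2+\sigma_jh'$ form a $d_0$-sparse logistic model that satisfies Assumption (B). Fix $\sigma_m=1$. For random design, give mass $a$ to each ${\bf w}_j$, $j<m$. For fixed design and $h\le1/6$ we have $na\ge1$, and we repeat each of these points $\lfloor na\rfloor\ge na/2$ times. The remaining mass or rows go to ${\bf w}_m$.

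If two sign vectors differ in one place, the squared Hellinger distance between the two laws of the sample is at most $na\cdot4h'^2=1/8$. Their total variation distance is then at most $1/2$. An error at ${\bf w}_j$, $j<m$, adds at least $h'a$ to the excess risk. By Assouad's lemma the minimax excess risk is at least $h'a(m-1)/4=(m-1)/(128nh')$, which is (\ref{eq:lower}). \qed

\end{document}
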